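\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\ssum}{\sideset{}{'}\sum}

\title{Runtime exponents of reluctant dynamics in the Sherrington-Kirkpatrick model: proofs of universality and non-universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reluctant search minimizes the Sherrington-Kirkpatrick Hamiltonian on $N$ spins by always making the smallest available improvement. On the basis of simulations, Liu and Kunisky (2025) conjectured that its runtime is a power of $N$, that the exponent is about $1.6$ for all coupling distributions supported on a grid, and that other distributions behave differently. We prove that, with ties broken at random, the runtime is $N^{3/2+o(1)}$ for every symmetric distribution on a grid with finite moments. These distributions therefore do form a universality class, but its exponent is $3/2$. We also prove that grids of spacing $N^{-\theta}$ give runtime $N^{3/2+\theta+o(1)}$ for all small $\theta$. As a consequence, we construct a single bounded distribution for which a whole interval of exponents occurs along subsequences. This proves that the runtime is not universal, and shows that it need not obey a power law at all. The proofs control the dynamics for polynomially many flips per spin by combining a multiscale resampling argument with time reversal.
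\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Sherrington-Kirkpatrick Model and Reluctant Search}

Let $\mu$ be a probability measure on $\mathbb{R}$ with mean 0 and variance 1. Let $J$ be a symmetric $N\times N$ matrix with zero diagonal such that the $\sqrt N J_{ij}$, $i<j$, are i.i.d.\ with law $\mu$. The \emph{Sherrington-Kirkpatrick (SK) model} \cite{SK} has Hamiltonian
\[ H(\sigma)=-\tfrac12\sigma^\top J\sigma,\qquad \sigma\in\{\pm1\}^N. \]
The \emph{reluctant algorithm} of Parisi \cite{Par} starts from a uniformly random $\sigma_0$. At each step it considers the spins whose flip strictly lowers $H$, and flips one that lowers it the least. For discrete $\mu$ there may be several such spins, and \textbf{we break ties uniformly at random}. The \emph{runtime} $T=T(N,\mu)$ is the number of steps taken to reach a local minimum.

The algorithm is of interest because it finds unexpectedly low energies. The simulations of \cite{EBKZ} are compatible with its reaching the ground state energy density, a task for which much more elaborate algorithms have been designed \cite{Mon}.

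\subsection{Runtime Scaling Laws}

Most of what is known about $T$ is numerical. For Gaussian couplings it has been simulated in \cite{BCDG,CGG,EBKZ}, and it appears to be of order about $N^2$. Liu and Kunisky \cite{LK} found that it depends on $\mu$, and singled out the following quantity.

\begin{definition}[Discrepancy \cite{LK}]
$\Delta(\mu)$ is the infimum of the positive values of finite signed sums of points of $\supp(\mu)$. If $\Delta(\mu)>0$, then $\supp(\mu)$ generates the group $\Delta(\mu)\ZZ$.
\end{definition}

From experiments with $N\le300$, they conjectured that $T\sim\alpha(\mu)N^{\beta(\mu)}$ for all sufficiently nice $\mu$, suggesting subgaussianity as the meaning of ``nice'' (their Conjecture~1.3). They further conjectured that $\beta(\mu)$ equals a constant near $1.6$ whenever $\Delta(\mu)>0$ (Conjecture~1.9), and that it takes other values when $\Delta(\mu)=0$ (Conjecture~1.10). Their theoretical discussion concerns the first step of the algorithm.

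On the rigorous side, smoothed analysis gives polynomial upper bounds on the length of every improving path when $\mu$ has a bounded density \cite{ABPW,BCC}. A different family of local algorithms is analyzed in \cite{DGPZ} over a bounded number of sweeps. We know of no earlier superlinear lower bound on $T$ for any $\mu$.

\subsection{Summary of Results: Universality and Non-Universality}

Our first result determines the exponent for positive discrepancy.

\begin{theorem}[Universality]\label{thm:fixed}
Let $\mu$ be symmetric, with all moments finite and $\Delta=\Delta(\mu)>0$. For every $\varepsilon>0$, with probability tending to one,
\[ N^{3/2-\varepsilon}\le T\le N^{3/2}/\Delta . \]
Moreover, each of the first $N^{3/2-\varepsilon}$ steps lowers $H$ by the least amount that is arithmetically possible. This amount is $4\Delta/\sqrt N$ if $N$ is odd and $\mu$ is supported on odd multiples of $\Delta$, and $2\Delta/\sqrt N$ otherwise.
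\end{theorem}

The theorem covers every distribution of positive discrepancy tested in \cite{LK}. It confirms the universality class proposed there and corrects its exponent. The upper bound is elementary, and the work is in the lower bound.

Our second result makes the role of discrepancy quantitative.

\begin{theorem}[Discrepancy sets the runtime]\label{thm:fine}
There is an absolute constant $\theta_0>0$ with the following property. Let $\nu_N$ be symmetric laws on $\ZZ\setminus\{0\}$ with standard deviation $L=L_N\le N^{\theta_0}$, supported in $[-N^{o(1)}L,N^{o(1)}L]$. Suppose that $\nu_N\ge N^{-o(1)}\,\Unif(\{\pm1,\dots,\pm G\})$ as measures, for some $G\ge\max(2,N^{-o(1)}L)$. Let $\mu_N$ be $\nu_N$ rescaled to have variance 1, so that $\Delta(\mu_N)=1/L$. Then, with probability tending to one,
\[ T(N,\mu_N)=\frac{N^{3/2+o(1)}}{\Delta(\mu_N)} . \]
\end{theorem}

\begin{example}[Rounded Gaussians]
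Round standard Gaussian couplings away from zero to multiples of $N^{-\theta}$, where $0<\theta<\theta_0$. With high probability none exceeds $\log N$ in absolute value, so the theorem applies and $T=N^{3/2+\theta+o(1)}$.
\end{example}

Our third result returns to distributions that do not depend on $N$.

\begin{theorem}[Non-universality]\label{thm:non}
There is a bounded symmetric $\mu$ with variance 1 and $\Delta(\mu)=0$ such that, for every $\beta\in[\frac32,\frac32+\theta_0]$, we have $\log T(N,\mu)/\log N\to\beta$ in probability along some sequence of $N$.
\end{theorem}

Thus two fixed bounded distributions, this one and the Rademacher distribution, have runtimes that differ by a power of $N$ for infinitely many $N$. Also, Conjecture~1.3 of \cite{LK} is false if ``nice'' means subgaussian, or even bounded.

Several questions remain open. We do not determine the exponent for Gaussian or other continuous couplings. We do not prove Conjecture~1.10 of \cite{LK} in its literal form, which asks for distinct exponents along the full sequence of $N$. Our lower bounds lose a factor $N^{o(1)}$, and they use both the symmetry of $\mu$ and the random tie-breaking.

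\subsection{Proof Techniques}

We must show that a flip of the smallest possible size stays available for a long time. Each coupling is used polynomially many times, so we cannot treat the couplings as fresh randomness. A union bound over configurations also fails, since exponentially many of them have no such flip. We argue in two steps.

\paragraph{From coarse to fine scales}
As long as the local fields have their usual density on a nearly macroscopic scale, we show that they have it on every scale. For each starting point there is a small exceptional set of spins, outside of which flips act on the fields like independent noise. Random tie-breaking makes the dynamics avoid this set. The exceptional sets are in the spirit of presampling in cryptography \cite{Unr,CDGS}. The device of taking a union bound over the values of a few fields, instead of over configurations, appears in \cite{ABPW}.

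\paragraph{From fine scales back to the coarse scale}
Configurations with the wrong coarse density are almost exponentially rare. We show that the dynamics cannot find them, by comparing it with a backward chain and bounding the likelihood ratio using the fine-scale estimates. This ratio is the entropy production of \cite{LS}, and the scheme is related to the relative entropy method \cite{Yau}. We estimate it using correctors, as in \cite{KV}, and the dyadic summation of Young \cite{You}.

\subsection{Organization}

Section~\ref{sec:setting} fixes notation and collects facts that do not involve the dynamics. Section~\ref{sec:fields} carries out the first step above. Section~\ref{sec:runtime} carries out the second and proves the theorems. Section~\ref{sec:fine} proves an averaging estimate that is needed only for Theorems~\ref{thm:fine} and~\ref{thm:non}.

\section{Description of the Setting}\label{sec:setting}

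\subsection{Choice of Distributions}

Rescaling $J$ does not change the dynamics. We therefore write $J=X/(L\sqrt N)$, where the entries of $X$ have a symmetric law $\nu=\nu_N$ on $\ZZ$ with variance $L^2$ whose support generates $\ZZ$. Let $d=2$ if the support consists of odd numbers, and $d=1$ otherwise. With $\xi\sim\nu$, we assume that
\begin{equation}\label{eq:nu}
|\xi|\le BL,\qquad |\EE e^{\mathrm{i}\omega\xi}|\le\exp\big(-\gamma\min\{1,L^2\operatorname{dist}(\omega,\tfrac{2\pi}{d}\ZZ)^2\}\big),\qquad B,\gamma^{-1}\le N^{o(1)}.
\end{equation}
There are two cases.

\paragraph{Fixed grids}
In Theorem~\ref{thm:fixed} all entries are at most $N^{o(1)}$ with high probability, so we may truncate $\mu$ at that level. Then $L\to1/\Delta$. The Fourier bound holds with constant $\gamma$, because $\nu$ dominates a fixed finitely supported measure with the same period $d$.

\paragraph{Fine grids}
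In Theorem~\ref{thm:fine} we have $d=1$ and $\nu(\{0\})=0$. The Fourier bound follows from $1-|G^{-1}\sum_{j=1}^Ge^{\mathrm{i}j\omega}|\ge c\min\{1,G^2\omega^2\}$ for $|\omega|\le\pi$.

\subsection{Notation}

Fix a small $\eta>0$ with $1/\eta$ an integer. Both $\eta$ and $\theta_0$ are taken below a small absolute constant. Let $R$ be a power of two with $R\asymp N^\eta$, and set
\[ n=\frac{\sqrt N}{L},\qquad k_\ell=R^\ell\ \ (1\le\ell\le\ell_*=\eta^{-1}-100),\qquad k_*=k_{\ell_*}\asymp\frac N{R^{100}},\qquad m_*=\sum_{\ell=1}^{\ell_*}\frac{k_\ell}8 . \]
We write $x\prec x'$ for $x\le N^{o(1)}x'$, and $x\lesssim x'$ for $x\le R^Cx'$. For fine grids we write $x=O^*(x')$ for $|x|\le(RL)^Cx'$. These are meant for large $N$, and $C$ denotes an absolute constant, independent of $\eta$ and $\theta_0$.

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $N^{-\omega(1)}$, uniformly in the parameters. We freely intersect polynomially many such events. The variables whose moments we take are polynomially bounded, so the exceptional events do not affect those moments.

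Let $\sigma^W$ be $\sigma$ with the spins in $W$ flipped, and let $\sigma\triangle\sigma'$ be the set where two configurations differ. Define
\[ Y_{ij}=\sigma_i\sigma_jX_{ij},\qquad y_j=\tfrac12\sum_iY_{ij}. \]
We call $y_j$ the \emph{field} of spin $j$. Flipping $l$ changes $H$ by $4y_l/(L\sqrt N)$, sends $y_l$ to $-y_l$, and sends every other $y_j$ to $y_j-Y_{lj}$. Put $b=1$ if $d=2$ and $N$ is odd, and $b=\frac12$ otherwise. Every nonzero field has absolute value at least $b$. Hence, whenever
\[ A(\sigma)=\{j:y_j=-b\} \]
is nonempty, the algorithm flips a uniformly random element of $A(\sigma)$.

Functions of a field are defined on $\Lambda=b+\ZZ$ and extended by zero. Let $\delta_y$ be the indicator of $y$, and set
\[ Kf(y)=\EE f(y-\xi),\qquad \lin f(\sigma)=\sum_if(y_i),\qquad N^\pm=\lin{\delta_{\pm b}} . \]

\begin{definition}
We call $f$ a \emph{$(k,h)$-function}, of \emph{scale} $k$ and \emph{height} $h$, if $|f|\le h$ and the sum of $|f|$ outside some interval of length $\prec L\sqrt k$ is at most $hN^{-\omega(1)}$. That interval is the \emph{window} of $f$. We call $f$ \emph{balanced} if it sums to zero on each coset of $d\ZZ$.
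\end{definition}

Values outside the window are negligible in all of our estimates, and we discard them. All such functions below are deterministic.

Call $g:\ZZ\to[-1,1]$ \emph{centered} if $\EE g(\xi)=0$. We use the following \emph{linear}, \emph{pair} and \emph{triple statistics}:
\begin{align*}
\lin f^\chi&=\sum_i\chi_i(\sigma_i)f(y_i),\\
\Pi[f,g,f']&=\sum_{i\ne j}f(y_i)\,g(Y_{ij})\,f'(y_j),\\
\Gamma[f,f']&=\sum_{i,j,l\text{ distinct}}\one\{y_l=y^0\}\,g'(Y_{li})\,g''(Y_{lj})\,g(Y_{ij})\,f(y_i)f'(y_j).
\end{align*}
Here the \emph{mask} $\chi$ consists of functions $\chi_i:\{\pm1\}\to\{0,1\}$. In $\Gamma$, the point $y^0\in\Lambda$ is fixed, $g'$ and $g''$ are centered, and $g$ is either centered (a \emph{triangle}) or identically 1 (a \emph{path} with center $l$).

\subsection{Static Estimates}

Besides the Hoeffding, Bernstein and Chernoff bounds, we use three standard inequalities.
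\begin{itemize}
\item \emph{Finner} \cite{Fin}. If $F_j\ge0$ are functions of independent variables, and each variable enters at most two of them, then $\EE\prod_jF_j\le\prod_j(\EE F_j^2)^{1/2}$.
\item \emph{Hanson--Wright} \cite{RV}. If the coordinates of $u$ and $u'$ are independent, centered and bounded by 1, then $|u^\top\mathsf Cu'|=O(\sqrt x\,\|\mathsf C\|_F+x\|\mathsf C\|)$ with probability at least $1-2e^{-x}$.
\item \emph{Kolmogorov--Rogozin} \cite{Rog}. If the largest atom of an integer random variable is $1-\rho$, then a sum of $u$ independent copies has all atoms $O((\rho u)^{-1/2})$.
\end{itemize}

\begin{lemma}\label{lem:kernel}
Let $m\le N$.
\begin{enumerate}
\item[(i)] If $m\ge R/8$ and $0\le j\le3$, then the $j$th difference with step $d$ of $K^m\delta_y$ has scale $m$ and height $\prec(L\sqrt m)^{-1-j}$.
\item[(ii)] If $f$ is a $(k,h)$-function, then $K^mf$ has scale $k+m$ and height $\lesssim h\sqrt{k/(k+m)}$. If $f$ is balanced, then so is $K^mf$, and its height is $\lesssim hk/(k+m)$.
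\end{enumerate}
\end{lemma}

\begin{proof}
The scales follow from Hoeffding's inequality. By Fourier inversion, the height in (i) is at most $\int_{-\pi}^\pi|1-e^{\mathrm{i}d\omega}|^j|\EE e^{\mathrm{i}\omega\xi}|^m\,\mathrm d\omega$, which we bound by \eqref{eq:nu}. Part (ii) is trivial for $m<R$. Otherwise, combine (i) with $\|f\|_1\prec hL\sqrt k$. For balanced $f$, first subtract from the kernel, on each coset, its value at one point of the window.
\end{proof}

\begin{definition}
A configuration is \emph{good} if $\lin{\delta_y}\le2n$ for all $y\in\Lambda$ and $N^\pm\ge n/4$. It is \emph{regular} if every configuration within Hamming distance $k_*$ of it satisfies $\lin{K^{m_*}\delta_y}\le n$ for all $y\in\Lambda$ and $\lin{K^{m_*}\delta_{\pm b}}\ge n/3$.
\end{definition}

\begin{lemma}\label{lem:regular}
A configuration independent of $X$ is good w.o.p., and is regular except with probability at most $\exp(-N/R^{60})$.
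\end{lemma}

\begin{proof}
For fixed $\sigma$, the $Y_{ij}$ with $i<j$ are i.i.d.\ with law $\nu$. For $m\in\{0,m_*\}$ we have $\EE\lin{K^m\delta_y}=N\,\PP(S_{N-1}+2S'_m=2y)$, where $S$ and $S'$ are independent walks with step law $\nu$. In the Fourier inversion integral for this probability, \eqref{eq:nu} lets us keep only the frequencies within $\log N/(L\sqrt{\gamma N})$ of $\frac{2\pi}d\ZZ$. Near zero, the characteristic function of $\xi$ is $\exp(-L^2\omega^2/2+O(B^2L^4\omega^4))$. When $d=2$, the peak at $\pi$ contributes as much as the peak at zero, because $2y\equiv N-1\pmod 2$. Thus, uniformly in $y\in\Lambda$,
\[ \EE\lin{K^m\delta_y}=\frac{dn}{\sqrt{2\pi}}\big(e^{-2y^2/(L^2N)}+o(1)\big). \]
Note that $\frac13<d/\sqrt{2\pi}<1$. Each entry of $X$ enters two fields, so Finner's inequality gives the Chernoff bound with half the usual exponent. Each required inequality therefore fails with probability at most $\exp(-cn/\|K^m\delta_y\|_\infty)$. This is $e^{-cn}$ for $m=0$, and at most $\exp(-N^{1-o(1)}R^{-50})$ for $m=m_*$. Take a union bound over $y$ and, in the second case, over the Hamming ball.
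\end{proof}

\begin{lemma}\label{lem:matrix}
Fix $g,g',g''$ as above. W.o.p., the following hold for all $\sigma$, all $M\ge1$, and all sets $S_1,S_2,S_3$ of size at most $M$.
\begin{enumerate}
\item[(i)] If $g$ is centered, the matrix $(g(Y_{ij})\one\{i\ne j\})_{S_1\times S_2}$ has operator norm $\prec\sqrt M$.
\item[(ii)] If the sets are disjoint, the matrix $\mathsf C_{ij}=g(Y_{ij})\sum_{l\in S_3}g'(Y_{li})g''(Y_{lj})$ on $S_1\times S_2$ and its transpose have $\ell^\infty\to\ell^2$ norm $\prec M^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $N^{O(M)}$ choices of the sets, the spins on them, and test vectors from a net. Hoeffding's inequality and a union bound give (i). Consequently $\mathsf P_{ij}=\sum_{l\in S_3}g'(Y_{li})g''(Y_{lj})$ has operator norm $\prec M$, which proves (ii) for $g\equiv1$. For centered $g$, condition on $\mathsf P$. If $\|u\|_2=1$ and $u'$ is a sign vector, then $u^\top\mathsf Cu'$ is a sum of independent centered terms. Their squared coefficients sum to $\sum_{i,j}u_i^2\mathsf P_{ij}^2\le\|\mathsf P\|^2\prec M^2$. The same union bound applies, and the transpose is treated symmetrically.
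\end{proof}

\section{Main Estimates: Fields Along the Trajectory}\label{sec:fields}

Extend the trajectory $(\sigma_t)$ to negative times by a simple random walk on the hypercube, independent of $X$. Thus a step from a negative time flips a uniform element of $[N]$. After the algorithm stops, keep $\sigma_t$ constant. Define
\[ \tau=\min\{t\ge-k_*:\ \sigma_t\text{ is not good or is not regular}\}. \]
By Lemma~\ref{lem:regular}, $\tau>0$ w.o.p. In that case $T\ge\tau$, and the first $\tau$ steps all flip spins of field $-b$. Our goal is a lower bound on $\tau$. Throughout, we consider only times up to $N^2$.

Independently of everything else, partition $[N]$ into \emph{colors} $I_0,I_1,I_2,I_3$ uniformly at random. Let $\sF_t$ be generated by $X$, the colors, and the trajectory up to time $t$. The \emph{colored} version of a statistic restricts its sum to $i\in I_1$, $j\in I_2$ and $l\in I_3$. In this section, pair statistics have centered $g$.

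\subsection{Resampling Outside an Exceptional Set}

To \emph{resample} a set $W\subseteq I_0$ in a colored statistic at $\sigma'$ is to replace $f(y_i(\sigma'))$ by $K^{|W|}f(y_i(\sigma'^W))$, and likewise for $f'$, leaving all other factors unchanged. For linear and pair statistics, the result is again a colored statistic, evaluated at $\sigma'^W$.

\begin{lemma}\label{lem:resample}
Let $R\le k\le k_*$, $M=\sqrt{kN}$, $k\le v\le M$ and $x=kM/v$. Fix a colored statistic whose functions $f,f'$ have scale $k$ and heights $h,h'$. W.o.p., for every good $\sigma$ and every mask there is a set $U$ with $|U|\le v$, determined by $X$, the colors, $\sigma$ and the mask, with the following property. If $|\sigma'\triangle\sigma|\le2k$ and $W\subseteq((\sigma'\triangle\sigma)\cap I_0)\setminus U$, then resampling $W$ at $\sigma'$ changes the statistic by
\[ \prec h\sqrt{Mx}\ \ \text{(linear)},\qquad \prec hh'M\sqrt x\ \ \text{(pair)},\qquad \prec hh'M^{3/2}x\ \ \text{(triple)}. \]
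\end{lemma}

\begin{proof}
Condition on the colors. With $D=\sigma'\triangle\sigma$, we have
\begin{equation}\label{eq:shift}
y_i(\sigma')=\sigma_i'\Big(\sigma_iy_i(\sigma)-\sum_{l\in D}X_{il}\sigma_l\Big).
\end{equation}
For a fixed signed set $D$ of size at most $2k$, the sums in \eqref{eq:shift} are independent over $i\notin D$. Each exceeds $BL\sqrt k\log N$ in absolute value with probability at most $2e^{-\log^2N/4}$. So w.o.p., for all such $D$ at once, at most $k$ of them do.

Let $S$ be the set of indices outside $I_0$ whose field at $\sigma$ lies in $\Lambda$ and within $BL\sqrt k\log N$ of $y^0$ or of the window of $f$ or $f'$. By the previous paragraph, applied to $D$ and $D\setminus W$, the statistic before and after resampling involves only $S$ and at most $4k$ extra indices. Since $\sigma$ is good, $|S|+4k\le\tilde M$ for some deterministic $\tilde M$ with $M\le\tilde M\prec M$.

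Define a \emph{start} to be a set $S\subseteq[N]\setminus I_0$ of size at most $\tilde M-4k$, together with a spin, a field value and a mask for each of its elements. Define a \emph{move} to be a signed set $D$ of size at most $2k$, a subset $W\subseteq D\cap I_0$, and at most $4k$ extra indices outside $I_0$ with the same data. We treat these as formal parameters, and do not require the field values to be consistent with $X$. There are $N^{O(\tilde M)}$ starts and $N^{O(k)}$ moves. Through \eqref{eq:shift}, a start and a move determine the change under resampling as a function of $X$. This function involves row $l\in I_0$ of $X$ only if $l\in D$.

Fix a start and a move, and condition on all entries outside the block $W\times(I_1\cup I_2)$. The values $f(y_i(\sigma'))$ and $f'(y_j(\sigma'))$ are then independent. By the symmetry of $\nu$, their means are exactly the resampled values. A pair or triple statistic is a bilinear form in these values, with a matrix $\mathsf C$ that is fixed by the conditioning. Let $\Theta$ be the larger of the $\ell^\infty\to\ell^2$ norms of $\mathsf C$ and $\mathsf C^\top$, so that $\Theta\ge\|\mathsf C\|_F\ge\|\mathsf C\|$. Put $\tilde x=k\tilde M\log^2N/v$. By Hoeffding and Hanson--Wright, except with conditional probability $6e^{-\tilde x}$, the change is at most a constant times
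\begin{equation}\label{eq:threshold}
h\sqrt{\tilde M\tilde x}\quad\text{(linear)},\qquad hh'\big(\sqrt{\tilde x}\,\Theta+\tilde x\|\mathsf C\|\big)\quad\text{(pair or triple)}.
\end{equation}
Call the move \emph{bad} for the start if this bound fails.

Call a sequence of moves \emph{fresh} if the set $W$ of each move is disjoint from the sets $D$ of all earlier moves. In a fresh sequence, the conditioning used for one move determines whether the earlier moves are bad. So a given fresh sequence of length $q=\lceil v/(2k)\rceil$ consists entirely of bad moves with probability at most $(6e^{-\tilde x})^q$. We have $\tilde x\ge k\log^2N$ and $q\tilde x\ge\frac12\tilde M\log^2N$. By a union bound, w.o.p.\ no start admits such a sequence.

Now take the start given by $\sigma$ and the mask. Choose a maximal fresh sequence of bad moves, and let $U$ be the union of their sets $D$. Then $|U|\le2k(q-1)\le v$, and by maximality no move with $W\cap U=\emptyset$ is bad. Lemma~\ref{lem:matrix} and $x\le M$ turn \eqref{eq:threshold} into the stated bounds.
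\end{proof}

\subsection{Avoidance of Exceptional Sets}

Set $k_0=0$, $v_0=n/R$, and $v_\ell=\sqrt{k_\ell N}/R$ for $\ell\ge1$. Note that $k_{\ell+1}\le v_\ell$.

\begin{lemma}\label{lem:avoid}
Let $t\ge0$ and let $U$ be an $\sF_{t-k_\ell}$-measurable set. W.o.p., if $t\le\tau$ then the following hold.
\begin{itemize}
\item[$(\mathrm H_\ell)$] For $0\le\ell\le\ell_*$: if $|U|\le v_\ell$, then $|U\cap A(\sigma_t)|\prec n/R$.
\item[$(\mathrm M_\ell)$] For $1\le\ell\le\ell_*$: if $|U|\le v_{\ell-1}$, then $|((\sigma_t\triangle\sigma_{t-k_\ell})\cap I_0)\setminus U|\ge k_\ell/6$.
\end{itemize}
\end{lemma}

Before proving this, we describe how $(\mathrm M_\ell)$ is used. Suppose $t\le\tau$. Consider a colored statistic of scale $k_\ell$, with an $\sF_{t-k_\ell}$-measurable mask, at a configuration within distance $k_{\ell-1}+1$ of $\sigma_t$. Apply Lemma~\ref{lem:resample} to the good configuration $\sigma_{t-k_\ell}$, with $k=k_\ell$ and $v=v_{\ell-1}$. By $(\mathrm M_\ell)$, we may resample a set $W$ of exactly $k_\ell/8$ spins. We call this \emph{smoothing at level $\ell$}. Its parameters are
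\begin{equation}\label{eq:params}
M=\sqrt{k_\ell N},\qquad x=R^{5/2}L\ \text{ if }\ell=1,\qquad x=R^{3/2}k_\ell\ \text{ if }\ell\ge2.
\end{equation}
Smoothing applies $K^{k_\ell/8}$ to the functions and moves the configuration by $k_\ell/8$ flips. For linear and pair statistics, we may therefore go on to smooth at level $\ell+1$. By permuting the colors, we may also treat the part of a linear statistic in any of the four colors.

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
The claim $(\mathrm H_0)$ is trivial. We proceed by induction over the bounded number of levels.

\emph{The claims $(\mathrm H_{\ell'})$ for $\ell'<\ell$ imply $(\mathrm M_\ell)$.} Call a step $s\in[t-k_\ell,t)$ \emph{wasted} if it flips a spin of $U$, or a spin already flipped in this interval. For $s\ge t-k_\ell+k_{\ell-1}$, we may apply $(\mathrm H_{\ell-1})$ to $U$ at time $s$. The spins already flipped are covered by the sets of spins flipped during $[s-k_{\ell'+1},s-k_{\ell'})$, for $\ell'<\ell$. Each of these sets is $\sF_{s-k_{\ell'}}$-measurable and has size at most $v_{\ell'}$, so $(\mathrm H_{\ell'})$ applies to it.

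Since $|A(\sigma_s)|\ge n/4$ for $s<\tau$, w.o.p.\ such a step is wasted with conditional probability $\prec1/R$ given $\sF_s$. For $s<0$ the same bound is immediate. By Chernoff's bound for adapted indicators, w.o.p.\ at most $k_\ell/100$ steps are wasted. Then $\sigma_t\triangle\sigma_{t-k_\ell}$ has at least $0.98k_\ell$ elements, and at most $0.01k_\ell$ of them are in $U$. The trajectory is independent of the colors, so w.o.p.\ at least a fifth of these elements lie in $I_0$. This gives $(\mathrm M_\ell)$.

\emph{The claims $(\mathrm M_{\ell'})$ for $\ell'\le\ell$ imply $(\mathrm H_\ell)$.} Smooth each colored part of $\lin{\delta_{-b}}^\chi$, with $\chi_i=\one\{i\in U\}$, at levels $1,\dots,\ell$. By \eqref{eq:params} and Lemma~\ref{lem:kernel}(i), the total change is
\begin{equation}\label{eq:density-error}
\prec R^{3/2}L^{1/2}N^{1/4}+\sum_{\ell'=2}^{\ell}R^{5/4}\frac{(k_{\ell'}N)^{1/4}}L\prec\frac nR .
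\end{equation}
The resulting statistic is $\prec|U|/(L\sqrt{k_\ell})\le n/R$.
\end{proof}

\subsection{Bounds on the Statistics}

\begin{proposition}\label{prop:static}
W.o.p., the following hold at every configuration within distance one of some $\sigma_t$ with $0\le t\le\tau$.
\begin{enumerate}
\item[(i)] The configuration is good.
\item[(ii)] For a given balanced $(k,h)$-function $f$ with $k\le k_*$, and a given mask depending only on $X$, we have $|\lin f^\chi|\lesssim hk^{3/4}N^{1/4}$.
\item[(iii)] For given $f,f'$ of scale $k\le k_*$ and heights $h,h'$, and centered $g$, we have $|\Pi[f,g,f']|\lesssim hh'k\sqrt N$.
\item[(iv)] For given $(k,1)$-functions $f,f'$ with $k\le N^{1/9}$, at least one of them balanced, we have $|\Gamma[f,f']|\lesssim k^{3/2}N^{17/18}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Smooth each colored part of $\lin{\delta_y}$ at all levels. The change is $o(n)$, as in \eqref{eq:density-error}. We arrive at a colored part of $\lin{K^{m_*}\delta_y}$, evaluated within distance $k_*$ of the regular configuration $\sigma_{t-1}$. Condition on $X$ and the trajectory, and fix a configuration in this ball. By Bernstein's inequality, a colored part is within $n/100$ of a quarter of the full sum, except with probability $\exp(-N^{-o(1)}\sqrt{k_*N})$. A union bound over the ball and a sum over the four colors give (i).

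For the other parts it suffices to bound colored statistics. Indeed, each statistic is a constant multiple of the average of its colored version over the coloring.

(ii) Smooth at all levels $\ell\ge2$ with $k_\ell\ge k$. On entering level $\ell$, the height is $\lesssim hk/k_\ell$. So the change at that level is
\[ \lesssim h\frac k{k_\ell}\,k_\ell^{3/4}N^{1/4}\le hk^{3/4}N^{1/4}. \]
The final statistic is $\lesssim Nhk/k_*\lesssim hk$.

(iii) Use the same levels. The product of the heights on entering level $\ell$ is $\lesssim hh'k/k_\ell$, and $M\sqrt x\lesssim k_\ell\sqrt N$. By Lemma~\ref{lem:matrix}(i), the final statistic is $\lesssim hh'(k/k_*)N^{3/2}\lesssim hh'k\sqrt N$.

(iv) Smooth once, at the first level with $k_\ell\ge N^{1/9}$. The change is $\lesssim k_\ell^{7/4}N^{3/4}\lesssim N^{17/18}$. The result involves $\prec M$ indices, and the product of its heights is $\lesssim(k/k_\ell)^{3/2}$. By Lemma~\ref{lem:matrix}(ii), it is $\lesssim M^2(k/k_\ell)^{3/2}\le k^{3/2}N^{17/18}$.
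\end{proof}

We also record the effect of one flip:
\begin{equation}\label{eq:step}
\lin f(\sigma^l)=\lin{Kf}(\sigma)+f(-y_l)-Kf(y_l)+\zeta_l(f),\qquad \zeta_l(f)=\sum_{j\ne l}\big(f(y_j-Y_{lj})-Kf(y_j)\big).
\end{equation}
Let $o_y=\max_{x\in\supp(\nu)}|f(y-x)-Kf(y)|$ and $\|f\|_*=\sum_yo_y$. Write $f(y-x)-Kf(y)=o_y\,g^y(x)$ on $\supp(\nu)$, so that $g^y$ is centered. Then
\begin{equation}\label{eq:drift}
\sum_{l:\,y_l=\pm b}\zeta_l(f)=\sum_yo_y\,\Pi[\delta_{\pm b},g^y,\delta_y].
\end{equation}
Hence, w.o.p., at all times $0\le s\le\tau$,
\begin{equation}\label{eq:zeta}
\Big|\sum_{l:\,y_l=\pm b}\zeta_l(f)\Big|\lesssim\|f\|_*\sqrt N,\qquad \sum_{l\in A}\zeta_l(f)^2\lesssim\|f\|_*^2\,n^2 .
\end{equation}
The first bound is Proposition~\ref{prop:static}(iii). For the second, apply Lemma~\ref{lem:matrix}(i) to the sets $A$ and $\{j:y_j=y\}$, both of size at most $2n$, and sum over $y$.

\section{Main Results: Runtime Scaling}\label{sec:runtime}

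A subscript $s$ now denotes evaluation at $\sigma_s$, and $\sum'$ denotes a sum restricted to times $s<\tau$. For a random variable, $\|\cdot\|_2$ is the $L^2$ norm. For fine grids, set
\[ m=\lceil L^2\rceil R,\qquad a=\lceil N^{1/2000}\rceil,\qquad \lambda=\lceil N^{1/200}\rceil . \]
We take $\theta_0$ small enough that each of the finitely many expressions $O^*(a^{-1/2})$ below is $\lesssim L^{-3}$. The following estimate is proved in Section~\ref{sec:fine}, using only the results of Sections~\ref{sec:setting} and~\ref{sec:fields}.

\begin{proposition}\label{prop:average}
Consider a fine grid. Let $f,f'$ be $(m,1)$-functions. Suppose either that $g$ is centered, or that $g\equiv1$ and both $f$ and $f'$ are balanced. For every interval $I$ of $\lambda$ nonnegative times and every $q\in\{1,2\}$,
\[ \Big\|\ssum_{s\in I}\Big(\frac n{N^-_s}\Big)^q\big(\Pi[f,g,f']-\Pi[K^af,g,K^af']\big)_s\Big\|_2=O^*(\lambda\sqrt N/a). \]
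\end{proposition}

\subsection{Time Reversal}

For a weight $w(\sigma)\ge0$, which may depend on $X$, define
\[ \Omega(\sigma)=\sum_{l:\,y_l=b}w(\sigma^l),\qquad \mathcal E(\sigma)=\log\frac{\Omega(\sigma)}{N^-(\sigma)\,w(\sigma)} . \]
Consider a path $\sigma_0,\dots,\sigma_t$ that flips only spins of field $-b$, and along which $w$ and $\Omega$ are positive. Given $X$, its probability is
\begin{equation}\label{eq:reverse}
2^{-N}\prod_{s<t}\frac1{N^-_s}=2^{-N}\,\frac{\Omega_t}{\Omega_0}\,\exp\Big(\sum_{s<t}\mathcal E_s\Big)\prod_{s<t}\frac{w_s}{\Omega_{s+1}} .
\end{equation}
The last product is the probability of the reversed path under a Markov chain started at $\sigma_t$. So its sum over all such paths with a given endpoint is at most one.

We want to choose $w$ so that $\sum_s\mathcal E_s$ is small. Let $V=\delta_b-\delta_{-b}$. For fine grids, let $\varphi=\sum_{u=0}^{m-1}K^uV$ and $\psi=K^m\delta_{-b}+\varphi$. For fixed grids, set $m=1$. We define $w$ and two functions $p$ and $r$ as follows.
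\begin{center}
\begin{tabular}{lccc}
\hline
 & $w$ & $p$ & $r$\\
\hline
Fixed grid, $b=1$ & $1$ & $\delta_{-b}$ & $V$\\
Fixed grid, $b=\frac12$ & $N^+$ & $\delta_{-b}$ & $K\delta_b-\delta_{-b}$\\
Fine grid & $\max(\lin\psi,0)$ & $K^m\delta_{-b}$ & $K^mV+Kp-p$\\
\hline
\end{tabular}
\end{center}
In each case $r$ and $p-\delta_{-b}$ are balanced. In particular, Proposition~\ref{prop:static} gives $\lin p_s\ge n/5$ for $0\le s\le\tau$, w.o.p.

\begin{lemma}\label{lem:production}
W.o.p., for $0\le s\le\tau$ we have $w_s,\Omega_s\in[1,N^2]$ and $\mathcal E_s\le\lin r_s/\lin p_s+E_s$. The remainders $E_s$ satisfy
\[ \EE\Big|\ssum_{0\le s<t}E_s\Big|\lesssim\frac t{L\sqrt N}\qquad\text{for }k_*\le t\le N^2 . \]
\end{lemma}

\begin{proof}
The bounds on $w$ and $\Omega$ follow from Proposition~\ref{prop:static}(i) and (ii), applied at $\sigma_s$ and its neighbors. We use $\mathcal E\le(\Omega-N^-w)/(N^-w)$.

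For a fixed grid with $b=1$, this is the claim with $E_s=0$. For $b=\frac12$, equations \eqref{eq:step} and \eqref{eq:zeta} give $|\Omega-N^+\lin{K\delta_b}|\lesssim\sqrt N$. So we may take $|E_s|\lesssim1/\sqrt N$.

Now consider a fine grid. We have $K\psi=\psi-V+r$. Lemma~\ref{lem:kernel} gives $\|\varphi\|_1\lesssim R+\sqrt m/L\lesssim1$ and $\|r\|_\infty\lesssim1/(L^2m)$. The functions $V$, $\varphi$, $r$ and $\psi-\delta_{\pm b}$ are balanced of scale $m$, so their linear statistics are $O^*(N^{1/4})$. Thus $w=\lin\psi$ at $\sigma_s$ and at its neighbors. Summing \eqref{eq:step} gives
\[ \Omega-N^-w=N^+\lin r+\lin V\lin{\psi-\delta_b}+N^+\big(\psi(-b)-K\psi(b)\big)+Q,\qquad Q=\sum_{l:\,y_l=b}\zeta_l(\psi). \]
We have $\lin V\lin{\psi-\delta_b}=\Pi[V,1,\psi-\delta_b]+(\psi(b)-1)N^+-\psi(-b)N^-$ and $K\psi(b)=\psi(b)-1+r(b)$. The diagonal terms of order $n$ therefore cancel, leaving
\[ \Omega-N^-w=N^+\lin r+\Pi[V,1,\psi-\delta_b]+Q-r(b)N^++\psi(-b)\lin V . \]
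All terms on the right except the first are $O^*(\sqrt N)$. For the first, we use $w=\lin p+\lin\varphi$ to expand
\[ \frac{N^+\lin r}{N^-w}=\frac{\lin r}{\lin p}+\frac{\lin r\lin{V-\varphi}}{(N^-)^2}+O^*(N^{-3/4}). \]
So we may take
\[ (N^-)^2E=\Pi[V,1,\psi-\delta_b]+\Pi[r,1,V-\varphi]+Q+\big\{\lin{r\cdot(V-\varphi)}-r(b)N^++O^*(N^{1/4})\big\}. \]
The term in braces is $\lesssim n/L^2$.

To treat $Q$, set $g_x=\one_{\{x\}}-\nu(\{x\})$ and $D_xf=f(\cdot-x)-f$ for each of the $O^*(1)$ points $x\in\supp(\nu)$. Then $g_x$ is centered, $D_xf$ is balanced, and
\begin{equation}\label{eq:kick}
f(y-Y)=Kf(y)+\sum_xg_x(Y)\,D_xf(y)\qquad(Y\in\supp(\nu)).
\end{equation}
Hence $Q=\sum_x\Pi[\delta_b,g_x,D_x\psi]$.

Proposition~\ref{prop:average} now applies to every pair statistic in $E$. After $K^a$ is applied to its two functions, each of these statistics is $O^*(\sqrt{N/a})$. For those in $Q$ this follows from Proposition~\ref{prop:static}(iii), since the heights become $O^*(a^{-1/2})$ and $O^*(a^{-1})$. For the other two it follows from $\Pi[f,1,f']=\lin f\lin{f'}-\lin{ff'}$ and Proposition~\ref{prop:static}(i) and (ii).

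By the choice of $\theta_0$, we have $O^*(\sqrt{N/a})\lesssim n/L^2$. So each interval of length $\lambda$ contributes $\lesssim\lambda/(nL^2)=\lambda/(L\sqrt N)$ to the expectation. One incomplete interval contributes $O^*(\lambda/\sqrt N)$, which is negligible.
\end{proof}

\subsection{Sums Over Time}

The term $\lin r/\lin p$ is too large to be bounded one step at a time, so we need cancellation between different times. A \emph{progression} will mean an arithmetic progression of nonnegative times with difference $d$.

\begin{lemma}\label{lem:dynkin}
For a deterministic $f$ of scale at most $k_*$ and a progression $I$ with $k$ terms,
\[ \Big\|\ssum_{s\in I}\big(\lin f_{s+d}-\lin{K^df}_s\big)\Big\|_2\lesssim k\|f\|_\infty+\|f\|_*\Big(\frac kL+\sqrt{kn}\Big). \]
\end{lemma}

\begin{proof}
If $d=2$, split the summand as $(\lin f_{s+2}-\lin{Kf}_{s+1})+(\lin{Kf}_{s+1}-\lin{K^2f}_s)$. Since $K$ does not increase either norm, it suffices to treat single steps. In \eqref{eq:step}, the terms $f(b)-Kf(-b)$ contribute at most $2k\|f\|_\infty$. The term $\zeta_l(f)$, with $l$ uniform in $A$, is its conditional mean plus a martingale difference. By \eqref{eq:zeta}, the martingale differences contribute $\lesssim\|f\|_*\sqrt{kn}$, and each conditional mean is $\lesssim\|f\|_*L$. This suffices for fixed grids, where $L\asymp1$.

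For fine grids, apply Proposition~\ref{prop:average} with $q=1$ to each term of \eqref{eq:drift}. By Lemma~\ref{lem:kernel}(i) and Proposition~\ref{prop:static}(iii),
\[ |\Pi[K^a\delta_{-b},g^y,K^a\delta_y]|\lesssim\sqrt N/L^2 . \]
So the conditional means over an interval of length $\lambda$ contribute $\lesssim\|f\|_*\lambda/L$. One incomplete interval contributes $\lesssim\|f\|_*\lambda L\le\|f\|_*\sqrt n$.
\end{proof}

\begin{lemma}\label{lem:young}
For a progression $I$ with $k_*/4$ terms, $\EE\big|\sum'_{s\in I}\lin r_s/\lin p_s\big|\lesssim k_*/(L\sqrt N)$.
\end{lemma}

\begin{proof}
Write $\bar u=m+u$, and note that $L^2\lesssim m$. By Lemma~\ref{lem:kernel}(i) and the symmetry of $\nu$, the following functions have scale $\bar u$ and satisfy
\begin{gather*}
\|K^ur\|_\infty\lesssim\frac1{L^2\bar u},\qquad\|K^ur\|_*\lesssim\frac1{L\bar u},\\
\|K^up\|_\infty\lesssim\frac1{L\bar u^{1/2}},\qquad\|K^up\|_*\lesssim\frac1{\bar u^{1/2}},\qquad\|K^{u+d}p-K^up\|_\infty\lesssim\frac1{L\bar u^{3/2}} .
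\end{gather*}
For $u\le k_*/2$, Proposition~\ref{prop:static}(ii) then gives, at all times up to $\tau+1$,
\begin{equation}\label{eq:two}
|\lin{K^ur}|\lesssim\frac{N^{1/4}}{L^2\bar u^{1/4}},\qquad|\lin{K^{u+d}p-K^up}|\lesssim\frac{N^{1/4}}{L\bar u^{3/4}} .
\end{equation}
Let $z_s=\lin p_s$ and $S(I')=\sum'_{s\in I'}\lin r_s$. For a progression $I'$ with $k\le k_*/4$ terms, we claim that
\begin{equation}\label{eq:holder}
\|S(I')\|_2\lesssim\frac{kN^{1/4}}{L^2\bar k^{1/4}},\qquad\big\|(z_{s+dk}-z_s)\one\{s+dk<\tau\}\big\|_2\lesssim\frac{\bar k^{1/4}N^{1/4}}L .
\end{equation}

For $k\le m$, the first bound is immediate from \eqref{eq:two}. For $k>m$, let $f=\sum_{u=0}^{k-1}K^{du}r$, so that
\[ \lin r_s=\big(\lin f_s-\lin f_{s+d}\big)+\big(\lin f_{s+d}-\lin{K^df}_s\big)+\lin{K^{dk}r}_s . \]
The first term telescopes. By \eqref{eq:two}, it and the third term contribute $\lesssim k^{3/4}N^{1/4}/L^2$. We have $\|f\|_\infty\lesssim L^{-2}$ and $\|f\|_*\lesssim L^{-1}$, so by Lemma~\ref{lem:dynkin} the second term contributes $\lesssim k/L^2+\sqrt{kn}/L$. This is small enough because $L^2\lesssim k\le N$.

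For the second bound, let $f=K^{dk}p$. By \eqref{eq:two}, both $|\lin{f-p}|$ and $k|\lin{K^df-f}|$ are $\lesssim\bar k^{1/4}N^{1/4}/L$. Lemma~\ref{lem:dynkin} bounds the rest of $\lin f_{s+dk}-\lin f_s$ by $\lesssim\bar k^{1/2}/L+\sqrt n$, which is again small enough. This proves \eqref{eq:holder}.

Now bisect $I$ repeatedly. For each resulting progression $I'$ with at least two terms, including $I$ itself, let $I'_+$ be its later half. Then
\[ \ssum_{s\in I}\frac{\lin r_s}{z_s}=\frac{S(I)}{z_{\min I}}+\sum_{I'}S(I'_+)\Big(\frac1{z_{\min I'_+}}-\frac1{z_{\min I'}}\Big), \]
where a term is read as zero if its sum $S$ is empty. Recall that $z_s\ge n/5$. By \eqref{eq:holder} and Cauchy--Schwarz, the term indexed by $I'$ has expected absolute value
\[ \lesssim\frac{|I'|\sqrt N}{L^3n^2}=\frac{|I'|}{L\sqrt N}. \]
There are $O(\log N)$ generations. The first term contributes $\lesssim k_*^{3/4}N^{1/4}/(L^2n)\lesssim k_*/(L\sqrt N)$.
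\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:fine}]
Let $t_*$ be a multiple of $k_*$ with $t_*\asymp LN^{3/2}/R^{C_0}$, where $C_0$ is a large absolute constant. By Lemmas~\ref{lem:production} and~\ref{lem:young} and Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:budget}
\sum_{0\le s<\min(\tau,t_*)}\mathcal E_s\le N/R^{61}.
\end{equation}
By Proposition~\ref{prop:static}(i), w.o.p.\ $\sigma_\tau$ is good if $\tau\le t_*$. In that case $\sigma_\tau$ is not regular.

Fix $X$ and $1\le t\le t_*$. Sum \eqref{eq:reverse} over the paths with $\tau=t$ that end at a non-regular configuration and satisfy \eqref{eq:budget} and the bounds on $w$ and $\Omega$ in Lemma~\ref{lem:production}. The result is at most
\[ N^2\exp(N/R^{61})\cdot2^{-N}\,\#\{\sigma:\sigma\text{ is not regular}\}. \]
Average over $X$ using Lemma~\ref{lem:regular}, and sum over $t$. We obtain
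\[ \PP(\tau\le t_*)\le o(1)+N^4\exp\big(N/R^{61}-N/R^{60}\big)=o(1). \]
So with high probability the algorithm makes at least $t_*$ steps, and each of them flips a spin of field $-b$. Since $\eta$ is arbitrarily small, this proves both lower bounds, as well as the statement on step sizes.

For the upper bounds, every step lowers $H$ by at least $2/(L\sqrt N)$. We have $H\ge-N\|J\|/2$, and $H(\sigma_0)=o(N)$ in probability. Thus $T\le LN^{3/2}(\|J\|+o(1))/4$. For a fixed law with finite fourth moment, $\|J\|\to2$ in probability \cite{BY}. For a fine grid, $\|J\|\prec1$ by Lemma~\ref{lem:matrix}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Choose $\theta_1,\theta_2,\ldots\in(0,\theta_0)$ having every point of $[0,\theta_0]$ as a limit point. Start from $q_0=G_0=N_0=1$, and for $j\ge1$ proceed as follows. Let $q_j=\min(q_{j-1}/2,N_{j-1}^{-3})$. Choose $N_j>\max(N_{j-1},e^{1/q_j})$ so large that $G_j>G_{j-1}$, where $G_j$ is the largest power of two not exceeding $N_j^{\theta_j}$. Let $\mu$ be the probability measure proportional to
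\[ \sum_{j\ge0}q_j\,\Unif\big(\{\pm1/G_j,\pm2/G_j,\dots,\pm1\}\big), \]
rescaled to have variance 1. It is bounded and symmetric, and $\Delta(\mu)=0$.

At $N=N_j$, the components after the $j$th have total mass at most $2N^{-3}$. With probability $1-O(1/N)$ no coupling is drawn from them, so we may delete them. After rescaling, what remains is a symmetric law on $\{\pm1,\dots,\pm G_j\}$ with standard deviation $L\in[G_j/2,G_j]$. It dominates the uniform law on that set multiplied by $q_j/2\ge1/(2\log N)$. Theorem~\ref{thm:fine} gives $T(N_j,\mu)=N_j^{3/2+\theta_j+o(1)}$ with high probability. Finally, pass to a subsequence along which $\theta_j\to\beta-\frac32$.
\end{proof}

\section{Additional Estimates: Averaging on Fine Grids}\label{sec:fine}

It remains to prove Proposition~\ref{prop:average}. Throughout this section the grid is fine, $I=[s_0,s_0+\lambda)$, and $\kappa=\lceil N^{1/40}\rceil$. Before time $\tau$, every field moves by at most $BL$ per step. So by Lemma~\ref{lem:kernel}(i), for each $y$,
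\begin{equation}\label{eq:slow}
\text{during $I$, the values $K^\kappa\delta_y(y_i)$ change by $\lesssim\frac\lambda\kappa$, and only $\lesssim\sqrt{\kappa N}$ of them are non-negligible.}
\end{equation}

The evolution of a pair statistic involves triple statistics. Proposition~\ref{prop:static}(iv) handles these unless neither $f$ nor $f'$ is balanced. In that case one atypical row of $X$ could make a large contribution, so we first show that no individual field stays in place.

\subsection{Motion of a Single Field}

\begin{lemma}\label{lem:single}
W.o.p., for all $l\in[N]$ and $y\in\Lambda$,
\[ \EE\Big[\ssum_{s\in I}\one\{y_l(\sigma_s)=y\}\,\Big|\,\sF_{s_0}\Big]=O^*(\lambda N^{-1/400}). \]
\end{lemma}

\begin{proof}
For $x\in\supp(\nu)$, use the mask $\chi_i(\sigma_i)=\one\{X_{il}\sigma_i=x\}$. By Proposition~\ref{prop:static}(ii), $|\lin{\delta_{-b}-K^\kappa\delta_{-b}}^\chi|\lesssim\kappa^{3/4}N^{1/4}$. Together with \eqref{eq:slow}, this shows that the number of $i\in A$ with $X_{il}\sigma_i=x$ changes by $\lesssim\lambda\sqrt{N/\kappa}$ during $I$.

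Spin $l$ itself is flipped during $I$ and before $\tau$ with probability at most $4\lambda/n$. Until that happens, the conditional law of each increment of $y_l$ is therefore within $O^*(\lambda/\sqrt\kappa)$, in total variation, of a single $\sF_{s_0}$-measurable law $\nu'$. Since $\nu(\{0\})=0$, the law $\nu'$ is supported on the nonzero integers in $[-BL,BL]$. So we can couple $y_l$, during $I$ and up to time $\tau$, with a walk having i.i.d.\ steps of law $\nu'$. The coupling fails with probability $O^*(\lambda^2/\sqrt\kappa)=O^*(N^{-1/400})$.

Let $1-\rho$ be the largest atom of $\nu'$. If $\rho\ge1/(4BL)$, then by Kolmogorov--Rogozin the walk visits $y$ an expected $O^*(\sqrt\lambda)$ times in $\lambda$ steps. Otherwise the mean of $\nu'$ has absolute value at least $1-\rho-\rho BL\ge\frac12$. Hoeffding's inequality then bounds the expected number of returns to the starting point by $O(B^2L^2)$, and hence also the expected number of visits to $y$. Since $\sqrt\lambda\asymp\lambda N^{-1/400}$, the lemma follows.
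\end{proof}

\begin{lemma}\label{lem:path}
For a path statistic and $y^1,y^2\in\Lambda$, we have $\EE\sum'_{s\in I}|\Gamma[\delta_{y^1},\delta_{y^2}]_s|=O^*(\lambda N^{1-1/400})$.
\end{lemma}

\begin{proof}
By linearity and the symmetry of $\nu$, we may assume that each of $g'$ and $g''$ is even or odd. Let $f_1=K^\kappa\delta_{y^1}$ and $f_2=K^\kappa\delta_{y^2}$. By Proposition~\ref{prop:static}(iv), replacing the two indicators by $f_1$ and $f_2$, one at a time, changes $\Gamma$ by $\lesssim\kappa^{3/2}N^{17/18}$. Adding the terms with $i=j$ changes it by $\lesssim N/\sqrt\kappa$. Both errors are $\lesssim N^{1-1/400}$. What results is
\[ \sum_{l:\,y_l=y^0}c_lc_l',\qquad c_l=\sum_{i\ne l}g'(Y_{li})f_1(y_i),\quad c'_l=\sum_{j\ne l}g''(Y_{lj})f_2(y_j). \]
Since $2|c_lc_l'|\le c_l^2+c_l'^2$, it suffices to treat $\sum_{l:\,y_l=y^0}c_l^2$.

Assume $s_0<\tau$. Every $l$ that contributes during $I$ lies in the set $S$ of indices whose field at time $s_0$ is in $\Lambda$ and within $BL\lambda$ of $y^0$. We have $|S|\lesssim\lambda\sqrt N\le\sqrt{\kappa N}$. Lemma~\ref{lem:matrix}(i) gives
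\[ \sum_{l\in S}c_l(\sigma_{s_0})^2\lesssim\sqrt{\kappa N}\sum_if_1(y_i)^2\lesssim N . \]
By the parity assumption, $|c_l|$ does not depend on the sign $\sigma_l$ in $Y_{li}$. At most $\lambda$ of the other signs change during $I$. So \eqref{eq:slow} and Lemma~\ref{lem:matrix}(i) show that the vector $(|c_l|)_{l\in S}$ moves by $\lesssim\lambda\sqrt{N/\kappa}+\lambda\sqrt{|S|}$ in $\ell^2$. The square of this is $\lesssim N^{1-1/400}$. We may thus replace $c_l(\sigma_s)$ by the $\sF_{s_0}$-measurable quantity $c_l(\sigma_{s_0})$, and apply Lemma~\ref{lem:single} to each $l\in S$.
\end{proof}

\subsection{Evolution of Pair Statistics}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Let $\Pi^u=\Pi[K^uf,g,K^uf']$ for $0\le u\le a$. By Lemma~\ref{lem:kernel}(ii) and Proposition~\ref{prop:static}, we have $\Pi^u=O^*(\sqrt N)$ at $\sigma_s$ and its neighbors, for all $s\le\tau$. For $s<\tau$,
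\[ \EE[\Pi^u_{s+1}\mid\sF_s]=\Pi^{u+1}_s+\frac{Z^u_s}{N^-_s},\qquad Z^u(\sigma)=\sum_{l\in A}\big(\Pi^u(\sigma^l)-\Pi^{u+1}(\sigma)\big). \]
Put $F=K^uf$ and $F'=K^uf'$, which are $(m+a,1)$-functions. We sort the terms of $Z^u$ by the pair $(i,j)$.

\emph{Pairs containing $l$.} Those with $i=l$ contribute
\[ \sum_{l\in A}\sum_{j\ne l}\Big(F(b)\,g(-Y_{lj})F'(y_j-Y_{lj})-KF(-b)\,g(Y_{lj})KF'(y_j)\Big). \]
Insert $\one\{Y_{lj}=x\}=\nu(\{x\})+g_x(Y_{lj})$. The parts containing $g_x$ are pair statistics of size $O^*(a\sqrt N)$. Up to $O(n)$, the remaining part is $N^-$ times a linear statistic. That statistic is balanced, because either $g$ is centered or $F'$ is balanced. The total is $O^*(aN^{3/4})$. The pairs with $j=l$ are treated in the same way.

\emph{Pairs not containing $l$.} Expand both $F(y_i-Y_{li})$ and $F'(y_j-Y_{lj})$ by \eqref{eq:kick}. The product $KF\cdot KF'$ cancels against $\Pi^{u+1}$. There remain $O^*(1)$ sums, of two kinds.
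\begin{itemize}
\item A sum containing both $D_xF$ and $D_{x'}F'$ is a triple statistic with balanced functions. By Proposition~\ref{prop:static}(iv), it is $O^*(a^{3/2}N^{17/18})$.
\item A sum containing only one of them is, up to symmetry,
\[ \sum_{l\in A}\ \sum_{i\ne j;\ i,j\ne l}g_x(Y_{li})\,D_xF(y_i)\,g(Y_{ij})\,KF'(y_j). \]
If $g\equiv1$, it equals
\[ \Pi[\delta_{-b},g_x,D_xF]\big(\lin{KF'}-KF'(-b)\big)-\Pi[\delta_{-b},g_x,D_xF\cdot KF']=O^*(a^2N^{3/4}). \]
If $g$ is centered, expand $D_xF$ and $KF'$ in indicators. This gives $O^*(a)$ path statistics with center $i$ and bounded coefficients, and Lemma~\ref{lem:path} applies to each.
\end{itemize}
Altogether,
\begin{equation}\label{eq:Z}
\EE\ssum_{s\in I}|Z^u_s|=O^*(a^2\lambda N^{1-1/400}).
\end{equation}

Let $\Phi=\sum_{u=0}^{a-1}\Pi^u=O^*(a\sqrt N)$. For $s<\tau$,
\[ \Pi^0_s-\Pi^a_s=(\Phi_s-\Phi_{s+1})+\big(\Phi_{s+1}-\EE[\Phi_{s+1}\mid\sF_s]\big)+\frac1{N^-_s}\sum_{u=0}^{a-1}Z^u_s . \]
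The first term telescopes and the second is a martingale difference. With \eqref{eq:Z}, this gives
\[ \EE\Big|\ssum_{s\in I}(\Pi^0_s-\Pi^a_s)\Big|=O^*\big(a\sqrt{\lambda N}+a^3\lambda N^{1/2-1/400}\big)=O^*(\lambda\sqrt N/a^2). \]
The same sum is $O^*(\lambda\sqrt N)$ w.o.p., so its $L^2$ norm is $O^*(\lambda\sqrt N/a)$.

It remains to insert the factor $(n/N_s^-)^q$. The function $K\delta_{-b}-\delta_{-b}$ is balanced. So \eqref{eq:step}, \eqref{eq:zeta} and Proposition~\ref{prop:static}(ii) give $\|(N^-_{s+1}-N^-_s)\one\{s<\tau\}\|_2=O^*(N^{1/4})$. We may therefore replace the factor by its value at $s_0$, which is at most 16. This costs $O^*(\lambda^2N^{1/4})$ in $L^2$, which is within the claimed bound.
\end{proof}

\end{document}
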